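\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Conditional symmetries and rational reductions of a nonisospectral Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four reductions of the nonisospectral Lax pair of Maccari's system in $2+1$ dimensions are known from the classical Lie method. We determine all its reductions by a third linear equation that is rational in the spectral parameter $\lambda$. In each of them the point $(\lambda,y+\lambda t)$ moves along an integral curve of a polynomial vector field in the plane. Every such field occurs, and fields with different integral curves give different families of solutions. This yields $1+1$ spectral problems in which $\lambda$ lies on a curve of any genus, or on a transcendental curve. The point reductions, classical or not, are also classified.
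\end{abstract}

\section{Introduction}

Est\'evez, Gandarias and Lucas \cite{egl} applied the classical Lie method to a Lax pair in $2+1$ dimensions, with the spectral parameter treated as a field. They obtained four spectral problems in $1+1$ dimensions, one of them nonisospectral, and left nonclassical and potential symmetries for future study. The method was later applied to a modified Camassa--Holm hierarchy \cite{els} and to a fourth order model that contains their system \cite{ace}. For that system, \cite{ace} finds the same reductions as \cite{egl}.

Spectral problems in $1+1$ dimensions with a variable parameter, including the Maxwell--Bloch system with pumping, go back to Burtsev, Zakharov and Mikhailov \cite{bzm}. It is natural to ask which laws of variation can be inherited from a given $2+1$ problem. The Lie method cannot answer this, because it only sees point transformations. Here we classify the reduced linear problems directly.

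The system in question is the real form of Maccari's equation \cite{maccari}:
\begin{equation}\label{sys}
\begin{aligned}
0&=u_t+u_{xxx}+u_{xy}-6u\omega u_x+2m_yu,\\
0&=\omega_t+\omega_{xxx}-\omega_{xy}-6u\omega\omega_x-2m_y\omega,\\
0&=m_x+u\omega .
\end{aligned}
\end{equation}
We regard $\lambda$ as a fourth coordinate and put
\[
D=\p_t-\lambda\p_y,\qquad \eta=y+\lambda t,\qquad \theta=\tfrac12(\lambda^3t-\lambda x),\qquad \sigma=\mathrm{diag}(1,-1).
\]
The Lax pair of \cite{estevez} then reads
\begin{equation}\label{lax}
\Psi_x=U\Psi,\qquad D\Psi=V\Psi,\qquad U=-\frac\lambda2\sigma-P,\qquad P=\begin{pmatrix}0&u\\ \omega&0\end{pmatrix},
\end{equation}
where
\begin{align*}
V^{11}&=-V^{22}=\tfrac12\lambda^3-\lambda u\omega+\omega u_x-u\omega_x-m_y,\\
V^{12}&=\lambda^2u-\lambda u_x+u_{xx}-2u^2\omega+u_y,\\
V^{21}&=\lambda^2\omega+\lambda\omega_x+\omega_{xx}-2u\omega^2-\omega_y .
\end{align*}
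To recover the form used in \cite{egl}, substitute a solution $\lambda(y,t)$ of $\lambda_t=\lambda\lambda_y$ and multiply $\Psi$ by a scalar that produces the term $\lambda_y/2$.

Our main result is that, in any reduction rational in $\lambda$, the spectral parameter obeys
\begin{equation}\label{law}
A(\lambda,\eta)\,d\eta=B(\lambda,\eta)\,d\lambda
\end{equation}
with polynomials $A$ and $B$, and that every such law is realized. The reductions of \cite{egl} have only two laws: $\lambda$ is constant or $\lambda^2\eta$ is constant.

Several tools are borrowed. The dressing series is that of Takasaki \cite{takasaki} and of Kakei, Ikeda and Takasaki \cite{kit}. The idea of dressing vector fields that contain $\p_\lambda$ is due to Orlov and Schulman \cite{os}. The plane $(\lambda,\eta)$ is a chart of minitwistor space, where point symmetries are known to act as global vector fields \cite{msw}.

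Section 2 contains the classification (Theorem \ref{class}), the existence of all the reductions (Theorem \ref{exist}), their independence (Theorem \ref{distinct}) and the list of point reductions (Theorem \ref{point}). The reduced spectral problems are written out in section 3, and section 4 gives the conclusions.

\section{Conditional Symmetries}

Functions are holomorphic in $(x,y,t)$ unless they are called formal, and the classification is local, near a generic point. For a formal Laurent series in $1/\lambda$, the subscripts $+$ and $-$ denote the polynomial part and the remainder.

\subsection{The third equation}

By a \textbf{reduction} of (\ref{lax}), for a given solution of (\ref{sys}), we mean an equation
\begin{equation}\label{third}
X\Psi=\Gamma\Psi,\qquad X=\xi_1\p_x+\xi_2\p_y+\xi_3\p_t+\xi_4\p_\lambda,
\end{equation}
with the following properties.
\begin{itemize}
\item The scalars $\xi_i$ and the traceless matrix $\Gamma$ are rational in $\lambda$.
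\item $X$ is not a combination of $\p_x$ and $D$.
\item The commutators of $\p_x-U$, $D-V$ and $X-\Gamma$ are scalar combinations of these three operators.
\end{itemize}
The last property is the Frobenius condition. It lets us prescribe $\Psi$ freely on a transversal curve, so that one spectral constant survives. A scalar part of $\Gamma$ would only rescale $\Psi$. The dependence on $(x,y,t)$ is unrestricted, so the coefficients may involve the fields, their derivatives and any potentials.

Subtracting multiples of (\ref{lax}), we replace $X-\Gamma$ by $Z-W$, where
\begin{equation}\label{Z}
Z=a\p_y+b\p_\lambda,\qquad a=\xi_2+\lambda\xi_3,\quad b=\xi_4,\qquad W=\Gamma-\xi_1U-\xi_3V .
\end{equation}
The commutators contain neither $\p_x$ nor $\p_t$. Hence
\begin{equation}\label{comm}
[\p_x-U,Z-W]=\mu(Z-W),\qquad [D-V,Z-W]=\kappa(Z-W).
\end{equation}
The vector part of the second relation is
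\begin{equation}\label{ab}
Da+b=\kappa a,\qquad Db=\kappa b,
\end{equation}
and it shows that $a\ne0$.

Multiply $Z-W$ by a scalar so that $a,b,W$ are polynomials in $\lambda$ without a common factor and $a$ is monic. The products of $\mu$ and of $\kappa$ with $a,b,W$ are polynomials by (\ref{comm}), so $\mu$ and $\kappa$ are polynomials. Now $a_x=\mu a$ forces $\mu=0$, and therefore $a_x=b_x=0$. By (\ref{ab}), the function $g=b/a$ satisfies
\begin{equation}\label{g}
Dg=g^2 .
\end{equation}
Comparing degrees gives $g=O(\lambda)$ at infinity.

\subsection{The dressing series}

Let $T=I+T_1/\lambda+T_2/\lambda^2+\dots$ have determinant one, and let $S=T\sigma T^{-1}$. For a vector field $X$ and a scalar series $w$,
\[
T(X-w\sigma)T^{-1}=X-\cA(X,w),\qquad \cA(X,w)=(XT)T^{-1}+wS .
\]
We call $T$ a \textbf{dressing series} if $\cA(\p_x,\theta_x)$ and $\cA(D,D\theta)$ are polynomials in $\lambda$. In other words, $Te^{\theta\sigma}$ has polynomial logarithmic derivatives along $\p_x$ and $D$. The following lemma is standard (compare \cite{kit}).

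\begin{lemma}\label{dress}
If $T$ is a dressing series, the fields defined by
$T_1=\left(\begin{smallmatrix}m&-u\\ \omega&-m\end{smallmatrix}\right)$
solve (\ref{sys}), and the two polynomials are $U$ and $V$. Every solution of (\ref{sys}) arises locally in this way.
\end{lemma}

\begin{proof}
We have $\cA(\p_x,\theta_x)=-(\lambda S/2)_+=U$, that is,
\begin{equation}\label{Tx}
T_{j,x}=-\tfrac12[\sigma,T_{j+1}]-PT_j .
\end{equation}
For $j=1$ this contains $m_x=-u\omega$. The relations $S_x=[U,S]$ and $S^2=I$ determine the coefficients of $S=\sigma+\sum S_j\lambda^{-j}$ as differential polynomials. The first are $S_1=2P$ and
\[
S_2=2\begin{pmatrix}-u\omega&-u_x\\ \omega_x&u\omega\end{pmatrix},\quad
S_3=2\begin{pmatrix}\omega u_x-u\omega_x&u_{xx}-2u^2\omega\\ \omega_{xx}-2u\omega^2&u\omega_x-\omega u_x\end{pmatrix}.
\]
Thus $\cA(D,D\theta)=(\lambda^3S/2)_+-T_{1,y}=V$. The operators $\p_x-U$ and $D-V$ commute, which gives (\ref{sys}).

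Conversely, take a solution and solve (\ref{Tx}) recursively. The off-diagonal entries are found algebraically and the diagonal ones by integration in $x$. Write $T^{-1}(D-V)T=D-\Omega$. Commutation with $\p_x+\lambda\sigma/2$ gives $\Omega_x+\frac\lambda2[\sigma,\Omega]=0$. The leading off-diagonal coefficient of $\Omega$ would violate this equation, so $\Omega$ is diagonal and independent of $x$. Also $\Omega=\lambda^3\sigma/2+O(1)$.

Replace $T$ by $Te^{\delta}$, where $\delta=O(1/\lambda)$ is diagonal and $D\delta=\Omega-\lambda^3\sigma/2$. This equation is solved by successive integrations in $y$. Now $\p_x$ and $D$ annihilate $\det T$, and we divide $T$ by its square root. Finally $T_1^{11}-m$ depends only on $t$. It is removed by a right factor $\exp(\sigma\lambda^{-1}\varphi(t+y/\lambda))$.
\end{proof}

\subsection{Classification}

The second part of the next lemma is an elementary version of the classical fact that a function meromorphic near a line of the projective plane is rational.

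\begin{lemma}\label{rat}
The formal Laurent series $F(\lambda,y,t)$ with $DF=0$ are
\begin{equation}\label{F}
F=\sum_{j\le N}\lambda^j\varphi_j(t+y/\lambda),
\end{equation}
with arbitrary functions $\varphi_j$. If such an $F$ is rational in $\lambda$, it is a rational function of $(\lambda,\eta)$.
\end{lemma}

\begin{proof}
For $F=\sum F_j\lambda^j$ the equation reads $F_{j-1,y}=F_{j,t}$. Each $F_j$ is therefore a polynomial in $y$, and $F$ is determined by its values at $y=0$. This gives (\ref{F}).

Let $F$ be rational in $\lambda$, and fix a generic $t_0$. There is a monic polynomial $Q(\lambda)$, with coefficients meromorphic in $y$, such that $(QF)_-=0$ at $t=t_0$. This is a linear system over $\mathbb C(y)$ for the coefficients of $Q$. It is solvable in an extension field, hence in $\mathbb C(y)$. So $F(\lambda,y,t_0)$ is rational in $(\lambda,y)$, and $H(\lambda,\eta)=F(\lambda,\eta-\lambda t_0,t_0)$ is rational in $(\lambda,\eta)$. The functions $F$ and $H(\lambda,y+\lambda t)$ agree at $t=t_0$ and are annihilated by $D$. They coincide near a point where both are holomorphic, and hence identically.
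\end{proof}

\begin{theorem}\label{class}
Up to a scalar factor, every reduction has the form
\begin{equation}\label{data}
Z=\Pi\,\bigl[(B-tA)\p_y+A\,\p_\lambda\bigr],\qquad W=\cA(Z,w),\qquad w=Z\theta+\Pi F .
\end{equation}
Here $T$ is a dressing series of the solution, and the data are:
\begin{itemize}
\item coprime polynomials $A(\lambda,\eta)$ and $B(\lambda,\eta)$ with constant coefficients;
\item a finite, possibly empty, product $\Pi=\prod_j(\lambda-\pi_j(y,t))$ with $\pi_{j,t}=\pi_j\pi_{j,y}$;
\item a series $F$ of the form (\ref{F}).
\end{itemize}
\end{theorem}

\begin{proof}
If $g=0$, take $A=0$ and $B=1$. Otherwise (\ref{g}) gives $D(t+1/g)=0$, and Lemma \ref{rat} yields $t+1/g=B/A$. In both cases $g=A/(B-tA)$.

For generic $(y,t)$ the line $\eta=y+\lambda t$ misses the finitely many common zeros of $A$ and $B$. Then $A$ and $B-tA$ are coprime as polynomials in $\lambda$. So $Z$ is a polynomial multiple of $Z_0=(B-tA)\p_y+A\p_\lambda$. After division by a function of $(y,t)$ we have $Z=\Pi Z_0$ with $\Pi$ monic, and $\kappa$ is still a polynomial.

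Since $[D,Z_0]=0$, we have $\kappa=D\Pi/\Pi$. Its residue at a root $\pi_j$ of multiplicity $n_j$ is $n_j(\pi_j\pi_{j,y}-\pi_{j,t})$, and this must vanish.

Now write $T^{-1}(Z-W)T=Z-\Omega$, with $\Omega$ traceless. The first relation in (\ref{comm}) becomes $\Omega_x+\frac\lambda2[\sigma,\Omega]=-b\sigma/2$. As in Lemma \ref{dress}, $\Omega$ is diagonal, say $\Omega=w\sigma$. The two relations (\ref{comm}) then say exactly that
\begin{equation}\label{f}
w=Z\theta+f,\qquad f_x=0,\qquad Df=\kappa f .
\end{equation}
Hence $F=f/\Pi$ satisfies $DF=0$.
\end{proof}

Note that (\ref{f}) holds for any normalization of $Z$ in which $\mu=0$.

\subsection{Existence and independence}

\begin{theorem}\label{exist}
Take any data $A,B,\Pi,F$ as in Theorem \ref{class}. Let $n$ be the degree in $\lambda$ of $a=\Pi(B-tA)$, and let $(x_0,y_0,t_0)$ be a point where its leading coefficient does not vanish. Choose any series $T^0=I+O(1/\lambda)$ of determinant one, and any traceless matrix $C^0(\lambda,y)$ that is a polynomial of degree less than $n$ in $\lambda$.

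There is exactly one dressing series $T$, with coefficients formal power series at that point, such that $W$ in (\ref{data}) is a polynomial and
\[
T(x_0,y_0,t_0)=T^0,\qquad W(x_0,y,t_0)\equiv C^0 \pmod a .
\]
Then $Z\Psi=W\Psi$ is a reduction. If $C^0$ is holomorphic, and $T^0$ and $F$ converge for large $|\lambda|$ (uniformly in $y,t$), then $T$ and the solution $(u,\omega,m)$ are holomorphic.
\end{theorem}

\begin{proof}
The operators $\p_x-\theta_x\sigma$, $D-(D\theta)\sigma$ and $Z-w\sigma$ commute, except that the commutator of the second and third is $\kappa(Z-w\sigma)$. Here $\kappa=D\Pi/\Pi$ is a polynomial. The same relations hold after conjugation by any $T$. So, for two of the conjugated operators $X_i-\cA_i$, taken in the above order,
\[
X_1\cA_2=X_2\cA_1+[\cA_1,\cA_2]+\kappa'\cA_2,
\]
with $\kappa'=0$ if $X_1=\p_x$ and $\kappa'=\kappa$ if $X_1=D$. If $\cA_1$ is a polynomial, then $K=(\cA_2)_-$ satisfies, respectively,
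\begin{equation}\label{K}
K_x=[\cA_1,K]_-\qquad\text{or}\qquad K_t=\bigl(\lambda K_y+[\cA_1,K]+\kappa K\bigr)_- .
\end{equation}
By induction on the powers of $x-x_0$ or $t-t_0$, the series $K$ vanishes if it vanishes initially.

Put $\varpi=w/a$. Since $g=O(\lambda)$, both $T_y$ and $gT_\lambda$ are $O(1/\lambda)$. Separating polynomial parts, we see that the conditions on $T$ include
\begin{align}
T_y&=\bigl(C^0/a-(\varpi S)_-\bigr)T-gT_\lambda &&\text{on } x=x_0,\ t=t_0,\label{ey}\\
T_t&=\bigl(\lambda T_yT^{-1}-\tfrac12\lambda^3S\bigr)_-T &&\text{on } x=x_0,\label{et}\\
T_x&=\bigl(\tfrac12\lambda S\bigr)_-T &&\text{everywhere}.\label{ex}
\end{align}
Each coefficient on the right involves only finitely many $T_j$. Solved in this order, the three equations determine a unique formal $T$ from $T^0$. Taking traces shows that $\det T=1$ is preserved.

Equation (\ref{ey}) says that $W=C^0+a(\varpi S)_+$ on the initial line. Equation (\ref{et}) says that $\cA(D,D\theta)$ is a polynomial on the plane $x=x_0$, so $W$ is a polynomial on that plane by (\ref{K}). Equation (\ref{ex}) says that $\cA(\p_x,\theta_x)$ is a polynomial, and (\ref{K}) extends both properties to all $x$. The relations (\ref{comm}) hold by conjugation.

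For convergence we use the Nirenberg--Nishida theorem \cite{nirenberg,nishida}. It gives a local holomorphic solution of an evolution equation in a decreasing scale of Banach spaces $\mathcal B_r$ under the following hypothesis. The right side is holomorphic from a ball of fixed radius about the initial datum in $\mathcal B_r$ to $\mathcal B_{r'}$, $r'<r$, with norm and Lipschitz constant $O(1/(r-r'))$. Take
\[
\|T-I\|_r=\sum_{j\ge1}(r/R)^j\sup_{|y-y_0|\le r/R}|T_j|,\qquad \tfrac12\le r\le1,
\]
omitting the supremum for (\ref{ey}). For large $R$ the initial datum is close to $I$. Near $I$, products and inverses are holomorphic and bounded uniformly in $r$. So is multiplication by $\lambda^k$, $\varpi$, $g/\lambda$ or $C^0/a$, followed by projection on negative powers. The operators $\lambda\p_\lambda$ and $\p_y$ have norm $O(1/(r-r'))$ and enter linearly. The theorem therefore applies to (\ref{ey}) and then, with a larger $R$, to (\ref{et}). Finally (\ref{ex}) is an ordinary differential equation in a Banach space, with parameters $y,t$.
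\end{proof}

The datum $T^0$ lets us prescribe $u$ and $\omega$ on the line $y=y_0$, $t=t_0$ as arbitrary formal series in $x$. Indeed, take
\[
T^0=\begin{pmatrix}1+\rho\varsigma&\rho\\ \varsigma&1\end{pmatrix},\qquad \rho=\sum_{j\ge1}\rho_j\lambda^{-j},\quad \varsigma=\sum_{j\ge1}\varsigma_j\lambda^{-j}.
\]
Induction with (\ref{Tx}) gives, at the initial point,
\begin{equation}\label{jets}
\p_x^ku=(-1)^{k+1}\rho_{k+1}+\dots,\qquad \p_x^k\omega=\varsigma_{k+1}+\dots,
\end{equation}
where the dots are polynomials over $\mathbb Q$ in the $\rho_i,\varsigma_i$ with $i\le k$.

\begin{theorem}\label{distinct}
For any data with $F$ convergent, the reduction (\ref{data}) has holomorphic solutions that admit no reduction with a different ratio $A:B$.
\end{theorem}

\begin{proof}
Choose the $\rho_j,\varsigma_j$ bounded and algebraically independent over $\mathbb Q$. Theorem \ref{exist} gives a holomorphic solution. By (\ref{jets}), the values of $u,u_x,u_{xx},\dots$ at the initial point are algebraically independent.

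Suppose there is a second reduction $Z'-W'$ with $g'\ne g$. Then $a'(Z-W)-a(Z'-W')=\tilde b\,\p_\lambda-\tilde W$, where $\tilde b\neq0$ and $\tilde W$ are polynomials and $\tilde b_x=0$. This operator commutes with $\p_x-U$, so
\[
\tilde W_x=[U,\tilde W]-\tilde b\,\sigma/2 .
\]
In particular $\tilde W\ne0$. The two highest off-diagonal terms of this equation show that the leading coefficient of $\tilde W$ is $e\sigma$ with $e\ne0$, and that the next coefficient has off-diagonal part $2eP$.

The field generated over $\mathbb Q$ by the finitely many coefficients of $\tilde W$ and $\tilde b$ thus contains $u$ and $\omega$, and it is closed under $\p_x$. Its transcendence degree is finite. Hence $u,u_x,\dots$ satisfy a nontrivial polynomial relation over $\mathbb Q$. By analytic continuation the relation holds at the initial point, a contradiction.
\end{proof}

\subsection{Point symmetries}

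We call (\ref{third}) a \textbf{point reduction} if $\xi_1,\xi_2,\xi_3,\Gamma$ do not depend on $\lambda$ and $\xi_4=c\lambda+d$ is affine in $\lambda$. As in the nonclassical method \cite{bc}, $X$ is not required to be a symmetry. For a constant $\varepsilon$ and a function $q(t)$, define
\begin{equation}\label{var}
\begin{gathered}
\ell=1+\varepsilon t,\qquad \tau=\frac{y-q}{\ell^2},\qquad z=\frac{x-q'y}{\ell}-2\varepsilon y\tau,\qquad \Lambda=\lambda+\varepsilon\eta,\\
E=\varepsilon yz+\varepsilon^2y^2\tau+\tfrac12q''y^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{point}
In a point reduction $\Gamma=G\sigma$, and, up to a factor, one of the following holds.

\textup{(i)} For constants $k_1,\dots,k_4$ and functions $M_1(t),M_2(t),M_3(t)$,
\begin{equation}\label{lie}
\begin{aligned}
\xi_1&=k_1x-3k_4y+M_1, & \xi_2&=2k_1y-k_4t+k_2,\\
\xi_3&=3k_1t+k_3, & \xi_4&=k_4-k_1\lambda,\\
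2G&=M_1'y+M_2-k_4x, & Xm&=M_3-\tfrac12M_2'y-\tfrac14M_1''y^2-k_1m,\\
Xu&=(2G-k_1)u, & X\omega&=-(2G+k_1)\omega .
\end{aligned}
\end{equation}

\textup{(ii)} Up to a translation of $t$ and the transformations generated by $M_1,M_2,M_3$, the field $X$ annihilates $z,\tau,\Lambda$, and
\begin{equation}\label{ansatz}
u=\frac{e^{E}}{\ell}\alpha(z,\tau),\qquad \omega=\frac{e^{-E}}{\ell}\beta(z,\tau),\qquad m=\frac{\gamma(z,\tau)}{\ell}-\frac{q'''y^3}{12},
\end{equation}
where $\alpha,\beta,\gamma$ solve the nonlinear Schr\"odinger system
\begin{equation}\label{nls}
\begin{aligned}
\alpha_\tau&=-\alpha_{zz}+2\alpha^2\beta, &\qquad \beta_\tau&=\beta_{zz}-2\alpha\beta^2,\\
\gamma_z&=-\alpha\beta, & \gamma_\tau&=\beta\alpha_z-\alpha\beta_z .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Since $a\ne0$, we normalize either $\xi_3=1$, or $\xi_3=0$ and $\xi_2=1$. By Theorem \ref{class}, $Z-W=T(Z-w\sigma)T^{-1}$ for a scalar series $w$. So $\Gamma=\cA(X,w_X)$, with $w_X=\xi_1\theta_x+\xi_3D\theta+w$. As $XT=O(1/\lambda)$, we get $\Gamma=G\sigma$ and
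\begin{equation}\label{wX}
w_X=G+\frac{w_{-1}}{\lambda}+\dots,\qquad XT_1=cT_1+G[\sigma,T_1]-w_{-1}\sigma .
\end{equation}

$\bullet$ \emph{Suppose that $a,b,W$ have no common factor.} Then $a_x=b_x=0$ and (\ref{f}) applies. From $w_X=X\theta+f$,
\[
2f=-(\xi_3+3ct)\lambda^3-3dt\lambda^2+(\xi_1+cx)\lambda+2G+dx+\frac{2w_{-1}}{\lambda}+\dots
\]
If $\xi_3=1$, (\ref{ab}) shows that $\kappa$ is independent of $\lambda$, that $c_y=0$ and that $c_t-d_y=\kappa c$. The coefficient of $\lambda^3$ in $Df=\kappa f$ then gives $\kappa=3c$. If $\xi_3=0$, we have $\kappa=c\lambda+d$ and $c_t-d_y=2cd$. The same coefficient now gives $c=0$, so $d_y=0$ and $\kappa=d$.

In both cases $\kappa$ depends only on $t$, and multiplying $X$ by a function of $t$ makes $\kappa=0$. Equations (\ref{ab}) and the coefficient of $\lambda^3$ become
\[
c_y=d_t=0,\qquad c_t=d_y,\qquad \xi_3'=-3c,\qquad \xi_{2,y}=-2c,\qquad \xi_{2,t}=-d .
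\]
The last two imply $d_y=2c_t$. So $c=-k_1$ and $d=k_4$ are constant, and $\xi_2,\xi_3$ are as stated. The coefficients of $\lambda^2,\lambda,1$ in $Df=0$ give $\xi_1$, $G$ and $w_{-1}$ in turn. With (\ref{wX}), this is (i).

$\bullet$ \emph{Suppose that there is a common factor.} Then $\xi_3=1$ and the factor is $\lambda+s$, where $s=\xi_2$. Removing it leaves a reduction with vector field $Y=\p_y+c\p_\lambda$. By (\ref{g}), $c_x=c_y=0$ and $c_t=c^2$. After a translation of $t$, $c=-\varepsilon/\ell$. For $\varpi=w/(\lambda+s)$, (\ref{f}) and (\ref{wX}) give
\begin{equation}\label{varpi}
\varpi_x=-\frac c2,\qquad D\varpi=c\varpi+\frac32c\lambda^2,\qquad \varpi=-\frac{\lambda^2}2+\frac{s\lambda}2+O(1).
\end{equation}
Hence $s_x=0$ and $s_y=-2c$. So $s=q'-2c(y-q)$ for some function $q(t)$.

Put $\varphi=\frac12\lambda^2[q(t+y/\lambda)-\eta]$ and $\tilde\theta=-\frac12(\Lambda z+\Lambda^2\tau)$. Then $D\varphi=0$, and expansion gives
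\begin{equation}\label{phase}
\theta+\varphi=\tilde\theta+\frac E2+\frac{q'''y^3}{12\lambda}+O(\lambda^{-2}).
\end{equation}
The series $Y(\theta+\varphi)$ also satisfies (\ref{varpi}). The difference $\delta=Y(\theta+\varphi)-\varpi$ is therefore $O(1)$, with $\delta_x=0$ and $D\delta=c\delta$. Since
\[
Y\bigl(\lambda^j\varphi_j(t+y/\lambda)\bigr)=\lambda^{j-1}(\varphi_j'+jc\varphi_j)+O(\lambda^{j-2}),
\]
successive linear ODEs give $\delta=Y\tilde\varphi$, with $\tilde\varphi$ of the form (\ref{F}) and $N=1$. The substitution
\[
T\mapsto e^{h\sigma}\,T(x-2\varphi_1,y,t)\,e^{-(h+\tilde\varphi_-)\sigma},\qquad h=\varphi_1'y+\varphi_0,
\]
preserves dressing series and adds $Y\tilde\varphi$ to $\varpi$. On the fields it is the transformation generated by $M_1=2\varphi_1$, $M_2=2\varphi_0$ and $M_3=-\varphi_{-1}$. We may thus assume that $\varpi=Y(\theta+\varphi)$.

Define $\tilde T$ by $\tilde Te^{\tilde\theta\sigma}=e^{-E\sigma/2}Te^{(\theta+\varphi)\sigma}$. By (\ref{phase}), $\tilde T=I+\tilde T_1/\Lambda+\dots$ The product $\tilde Te^{\tilde\theta\sigma}$ has polynomial logarithmic derivatives along $\p_x,Y,D$. In the coordinates $(z,\tau,t,\Lambda)$ these fields are
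\[
\p_x=\ell^{-1}\p_z,\qquad Y=\ell^{-2}\p_\tau+z_y\p_z,\qquad D=\p_t+(Dz)\p_z+(D\tau)\p_\tau .
\]
So the logarithmic derivatives along $\p_z,\p_\tau,\p_t$ are polynomials too. The last one is also $O(1/\Lambda)$, hence $\tilde T$ does not depend on $t$. The other two give (\ref{Tx}) for $\tilde T$, and $\tilde T_{1,\tau}=\tilde S_3/2$. For $\tilde T_1=\left(\begin{smallmatrix}\gamma&-\alpha\\ \beta&-\gamma\end{smallmatrix}\right)$ this is (\ref{nls}), and (\ref{phase}) gives (\ref{ansatz}). Finally $X\Lambda=0$ and $X(\theta+\varphi)=w_X=O(1)$, so $Xz=X\tau=0$.
\end{proof}

For $k_4=0$, (\ref{lie}) gives the classical symmetries of \cite{egl}. The constant $k_4$ generates the boost
\[
\bar x=x-3\nu y+\tfrac32\nu^2t,\quad \bar y=y-\nu t,\quad \bar\lambda=\lambda+\nu,\quad \bar\Psi=e^{h\sigma}\Psi,
\]
where $h=-\frac12\nu x+\frac34\nu^2y-\frac14\nu^3t$. This is a classical symmetry as well. Indeed, $D-\bar D$ is a polynomial multiple of $\p_x$, and $\bar\theta-\theta-h=\frac32\nu\lambda\eta+\frac34\nu^2\eta$. Hence $e^{h\sigma}Te^{-h\sigma}$ is a dressing series in the new variables. The boost is absent from \cite{egl}, and \cite{ace} finds a boost only when the higher dispersion is switched off.

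\section{Reductions}

\subsection{Arbitrary $A$, $B$, $\Pi$, $F$}

$\bullet$ The spectral parameter is restricted to the surfaces tangent to $D$ and $Z$:
\begin{equation}\label{lam}
\lambda_y=g,\qquad \lambda_t=\lambda g,\qquad g=\frac{A}{B-tA}.
\end{equation}
These equations are compatible by (\ref{g}), and they are equivalent to (\ref{law}). The problem is isospectral exactly when $A=0$.

$\bullet$ Write $W=a(\varpi S)_++C$, with $\deg C<n$. On such a surface the eigenfunctions satisfy
\begin{equation}\label{redlax}
\Psi_x=U\Psi,\qquad \Psi_y=\frac Wa\,\Psi,\qquad \Psi_t=\Bigl(V+\lambda\frac Wa\Bigr)\Psi .
\end{equation}
The first two equations are a $1+1$ Lax pair in $(x,y)$. The first and third are a $1+1$ Lax pair in $(x,t)$.

$\bullet$ Take the first relation in (\ref{comm}) modulo $a$, and the coefficient of $1/\lambda$ in $W/a=\cA(Z,w)/a$. This gives
\begin{equation}\label{red}
C_x\equiv[U,C]-\tfrac12b\sigma\pmod a,\qquad T_{1,y}=g_1T_1+\bigl(C/a-\varpi S\bigr)_{(-1)} .
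\end{equation}
Here $g_1=\lim_{\lambda\to\infty}g/\lambda$, and $(\cdot)_{(-1)}$ is the coefficient of $1/\lambda$. The diagonal part of the second equation gives $m_y$. The rest is a closed $1+1$ system of $3n+2$ equations for $u$, $\omega$ and the entries of $C$.

By induction on the powers of $y-y_0$, a formal solution of this system at $t=t_0$ is determined by $u(x,y_0)$, $\omega(x,y_0)$ and $C(x_0,y)$. Theorem \ref{exist} and (\ref{jets}) realize all such data. So \textbf{every formal solution of the reduced system extends to a formal solution of (\ref{sys})}. It depends on $3n+2$ arbitrary series in one variable.

For a point reduction this is the usual similarity reduction. In general it splits (\ref{sys}) into two compatible $1+1$ systems, as in the method of hydrodynamic reductions \cite{fk}.

\subsection{$\Pi=1$, simple poles}

$\bullet$ Suppose that $g=g_0+\sum_{j=1}^nr_j/(\lambda-p_j)$, and choose $F=-\frac32\lambda\eta A$. Then $\varpi=-\frac12(x+3\lambda y)g$. Put
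\[
h_0=g_0x+3y\sum r_j,\qquad h_1=x\sum r_j+3y\sum r_jp_j .
\]

$\bullet$ The reduced spectral problem is (\ref{redlax}), with
\[
\frac Wa=3g_0yU-\frac{h_0}2\sigma+\sum_j\frac{R_j}{\lambda-p_j}.
\]

$\bullet$ The system (\ref{red}) becomes
\begin{equation}\label{mb}
\begin{aligned}
R_{j,x}&=[U(p_j),R_j]-\tfrac12r_j\sigma,\\
u_y&=3g_0yu_x-h_0u-\textstyle\sum R_j^{12},\\
\omega_y&=3g_0y\omega_x+h_0\omega+\textstyle\sum R_j^{21},\\
m_y&=-3g_0yu\omega+\tfrac12h_1+\textstyle\sum R_j^{11}.
\end{aligned}
\end{equation}
This is a Maxwell--Bloch system of the type found in \cite{bzm}, with moving frequencies $p_j$ and pumping rates $r_j$. Substitution in (\ref{sys}) gives its companion in $(x,t)$:
\begin{align*}
0&=u_t+u_{xxx}-6u\omega u_x+3g_0y(u_{xx}-2u^2\omega)-(h_0u)_x+h_1u+\textstyle\sum p_jR_j^{12},\\
0&=\omega_t+\omega_{xxx}-6u\omega\omega_x-3g_0y(\omega_{xx}-2u\omega^2)-(h_0\omega)_x-h_1\omega-\textstyle\sum p_jR_j^{21}.
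\end{align*}

$\bullet$ For $A=2\eta$ and $B=(2N+1)\lambda^{2N}$, $N\ge1$, there are $2N$ poles. The spectral parameter is given by
\[
(y+\lambda t)^2=\lambda^{2N+1}+k .
\]
For a constant $k\ne0$ this is a \textbf{curve of genus $N$}.

$\bullet$ For $A=1$ and $B=\eta^2-\lambda$ we have $h_0=0$, $h_1=3y/t^2$ and
\[
p_\pm=\frac{1-2yt\pm\Delta}{2t^2},\qquad r_\pm=\pm\frac1\Delta,\qquad \Delta^2=1-4yt+4t^3 .
\]
Here (\ref{law}) is a Riccati equation, and $\lambda(y,t)$ is given by
\[
y+\lambda t=-\zeta'(\lambda)/\zeta(\lambda),\qquad \zeta''=\lambda\zeta .
\]
Every nonzero solution of Airy's equation has infinitely many zeros, so no integral curve is algebraic. Although the coefficients of (\ref{mb}) are algebraic, \textbf{no algebraic function of $\lambda,y,t$ can serve as a constant spectral parameter}. In the nonisospectral case of \cite{egl}, by contrast, $\lambda^2\eta$ is such a parameter.

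By Theorem \ref{point}, $A$ and $B$ have degree at most one in any point reduction. By Theorem \ref{distinct}, both examples therefore have solutions that no point reduction can produce.

\subsection{$k_1=0,\quad k_4\ne0,\quad k_3\neq0$}

When $k_1\ne0$ in (\ref{lie}), a boost removes $k_4$. The additional classical reductions thus have $k_1=0$, and we display them for $M_i=0$. A hat means that a matrix is written in the reduced variables and fields. In the present case a scaling and a translation give $k_3=k_4=1$ and $k_2=0$.

$\bullet$ The reduced variables and spectral parameter are
\[
z_1=x+3yt+t^3,\qquad z_2=y+\tfrac12t^2,\qquad \Lambda=\lambda-t,\qquad \Lambda\Lambda_{z_2}=1 .
\]

$\bullet$ With $h=-xt-\frac32yt^2-\frac38t^4$, the fields are $u=e^h\alpha$, $\omega=e^{-h}\beta$, $m=\gamma$, and $\Psi=e^{h\sigma/2}\Phi$.

$\bullet$ The reduced Lax pair is nonisospectral:
\[
\Phi_{z_1}=\hat U\Phi,\qquad \Lambda\Phi_{z_2}=\bigl(3z_2\hat U-\hat V-\tfrac12z_1\sigma\bigr)\Phi .
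\]

$\bullet$ The reduced system consists of $\gamma_{z_1}=-\alpha\beta$ and
\begin{align*}
0&=\alpha_{z_1z_1z_1}+\alpha_{z_1z_2}-6\alpha\beta\alpha_{z_1}+2\alpha\gamma_{z_2}+3z_2\alpha_{z_1}-z_1\alpha,\\
0&=\beta_{z_1z_1z_1}-\beta_{z_1z_2}-6\alpha\beta\beta_{z_1}-2\beta\gamma_{z_2}+3z_2\beta_{z_1}+z_1\beta .
\end{align*}

\subsection{$k_1=0,\quad k_4\ne0,\quad k_3=0$}

$\bullet$ With $k_4=1$ and $k_2=0$, the reduced variables are $t$ and $z=x-3y^2/(2t)$. The spectral parameter $\Lambda=\lambda+y/t$ satisfies $\Lambda_t=-\Lambda/t$.

$\bullet$ The fields have the same form as in 3.3, with $h=xy/t-y^3/t^2$.

$\bullet$ The reduced Lax pair is
\[
\Phi_z=\hat U\Phi,\qquad \Phi_t=\Bigl[\bigl(\tfrac12\Lambda^3\hat S\bigr)_+-\frac zt\,\hat U\Bigr]\Phi .
\]

$\bullet$ The reduced system consists of $\gamma_z=-\alpha\beta$ and
\[
\alpha_t+\alpha_{zzz}-6\alpha\beta\alpha_z+\frac{(z\alpha)_z}{t}=0,\qquad
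\beta_t+\beta_{zzz}-6\alpha\beta\beta_z+\frac{(z\beta)_z}{t}=0 .
\]

\subsection{The exceptional family}

$\bullet$ The reduced variables and fields are (\ref{var}) and (\ref{ansatz}), and $\Psi=e^{E\sigma/2}\Phi$. The reduced spectral parameter $\Lambda=\lambda+\varepsilon\eta$ is constant.

$\bullet$ The reduced Lax pair is
\[
\Phi_z=\hat U\Phi,\qquad \Phi_\tau=-\begin{pmatrix}\frac12\Lambda^2-\alpha\beta&\Lambda\alpha-\alpha_z\\ \Lambda\beta+\beta_z&\alpha\beta-\frac12\Lambda^2\end{pmatrix}\Phi .
\]

$\bullet$ Every $\varepsilon$, every $q(t)$ and every solution of (\ref{nls}) occur, since the passage from $T$ to $\tilde T$ in Theorem \ref{point} can be reversed. As a direct check, insert (\ref{ansatz}), with $\gamma_z=-\alpha\beta$, in the first equation of (\ref{sys}). The result is
\[
\frac{e^E}{\ell^4}\Bigl[(\p_z+\varepsilon y-\ell s)\bigl(\alpha_\tau+\alpha_{zz}-2\alpha^2\beta\bigr)+2\alpha\bigl(\gamma_\tau-\beta\alpha_z+\alpha\beta_z\bigr)\Bigr],
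\]
where $s=q'+2\varepsilon(y-q)/\ell$. The second equation follows from the symmetry $u\leftrightarrow\omega$, $y\to-y$.

$\bullet$ The field $X$ is not a multiple of any field (\ref{lie}) unless $\varepsilon=0$ and $q''=0$. Indeed, with $\xi_3=1$, (\ref{lie}) gives $c_t=3c^2$, whereas here $c_t=c^2$. Both hold only if $c=0$. Then $\xi_4=0$, and (\ref{lie}) forces $s=q'$ to be constant.

\section{Conclusions}

We have classified the reductions of the Lax pair (\ref{lax}) by a third linear equation rational in $\lambda$. They are described by a polynomial vector field in the plane, finitely many solutions of $\pi_t=\pi\pi_y$, and a series (\ref{F}). All such data give a consistent $1+1$ system with a Lax pair. The possible laws for the reduced spectral parameter are exactly the rational first order equations (\ref{law}), and no law is implied by another.

The four reductions of \cite{egl} belong to the part of this family where $A$ and $B$ have degree at most one. The point reductions also include two further nonisospectral cases, and an exceptional family with an arbitrary function that leads to the nonlinear Schr\"odinger system.

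The proofs of Theorems \ref{class}--\ref{distinct} use only that $D\theta$ is a polynomial in $\lambda$ with constant coefficients. They hold unchanged when $\lambda^3$ is replaced by any such polynomial. This covers the $2+1$ nonlinear Schr\"odinger equation of \cite{kit} and, with $m_x+u\omega=0$, the fourth order model of \cite{ace}.

The results are local, and convergence is proved only for convergent $T^0$ and $F$. We have not treated third equations that are transcendental in $\lambda$, algebraic constraints on $\Psi$, or conditional symmetries of (\ref{sys}) that do not lift to the Lax pair.

\end{document}
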